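\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage{enumitem,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tproj}{\mathbb{TP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\bP}{\bm{\mathcal{P}}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\blambda}{\bm{\lambda}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\lc}{\mathsf{lc}}
\DeclareMathOperator{\cone}{\mathsf{cone}}

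\title{An elementary proof of the tropicalization theorem for facets of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allamigeon and Katz proved, as Develin and Yu had conjectured, that a pure tropical polytope is cut out by the tropicalized facet-defining half-spaces of a suitable lift, and of every lift when its generators are in general position. We give a short and self-contained proof of both statements. We use a lift whose generators have leading coefficients $1$ and $2n$, where $n$ is the number of coordinates. A facet separating a given point from the polytope is found by following a ray until it enters this lift. The statement on general position then follows by comparing minors.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{max-plus semiring} $\R\cup\{-\infty\}$, the sum of two elements is $x\oplus y:=\max\{x,y\}$ and their product is $x\odot y:=x+y$. These operations act on vectors coordinate by coordinate. We fix $n\geq 2$ and work in the \emph{tropical projective space} $\tproj^{n-1}:=\R^n/(1,\dots,1)\R$. Points $v^1,\dots,v^p$ of this space \emph{generate} the \emph{tropical polytope}
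\[
\PP:=\bigl\{(\lambda_1\odot v^1)\oplus\dots\oplus(\lambda_p\odot v^p)\mid \lambda_1,\dots,\lambda_p\in\R\bigr\},
\]
see~\cite{DS}. One calls $\PP$ \emph{pure} if it is the closure of its interior. A \emph{tropical half-space} is the set of solutions $x\in\tproj^{n-1}$ of an inequality
\begin{equation}\label{eq:halfspace}
\max_{i\in I}\,(c_i+x_i)\geq\max_{j\in J}\,(c_j+x_j),
\end{equation}
where $c\in\R^n$ and the non-empty sets $I$ and $J$ partition $\{1,\dots,n\}$.

Develin and Yu~\cite{DY} observed that $\PP$ is the image, under the valuation, of ordinary polytopes over a field of power series. These \emph{lifts} are obtained by choosing a positive preimage of each generator (see Section~\ref{sec:lifts}). The facet-defining half-spaces of a lift are mapped to sets which contain $\PP$, but the intersection of these sets can be larger than $\PP$. The next theorem was conjectured in~\cite[Conjecture~2.10]{DY} and proved by Allamigeon and Katz. Our aim is to give a simpler proof of it.

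\begin{theorem}[{\cite[Theorem~1]{AK17}}]\label{th:main}
Let $\PP$ be a pure tropical polytope.
\begin{enumerate}[label=(\roman*)]
\item\label{main:i} There is a lift of $\PP$ whose facet-defining half-spaces are mapped by the valuation onto tropical half-spaces with intersection $\PP$.
\item\label{main:ii} When the generators of $\PP$ are in general position, every lift of $\PP$ has this property.
\end{enumerate}
\end{theorem}

Develin and Yu had shown that the intersection in question equals $\PP$ whenever it is itself pure~\cite[Proposition~2.9]{DY}. Related results, in which the half-spaces are assumed to be in general position, appear in~\cite{ABGJ,JL}. To our knowledge, the only earlier proof of Theorem~\ref{th:main} is that of~\cite{AK17}. It first establishes~\ref{main:ii}, using the theory of non-redundant external representations of~\cite{AK13} and a tropical Cramer theorem from~\cite{AGG}. To reach~\ref{main:i}, it perturbs the generators over the lexicographically ordered group $\R^3$, transfers~\ref{main:ii} to that setting by model theory, and then replaces the infinitesimals by small real numbers. This route also identifies a distinguished subfamily of the resulting half-spaces, which is not part of Theorem~\ref{th:main} and which we do not consider.

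We go in the opposite order, and need none of these tools. Two ideas are taken from~\cite{AK17}: a generator of a pure polytope has at most one extremality type, and its lift should be enlarged in the corresponding coordinate. We show that it suffices to multiply this coordinate by $2n$. Given $x\notin\PP$ and any $y\in\PP$, we start from the monomial lift of $x$, move in the direction of the monomial lift of $y$, and stop on entering the lift of $\PP$. Two estimates on leading coefficients show that the facet met in this way still separates $x$ from $\PP$ after the valuation is applied. Part~\ref{main:ii} is a consequence of~\ref{main:i}, because in general position all lifts give the same tropical half-spaces. The only result on polytopes that we use without proof is the Minkowski--Weyl theorem over an ordered field.

Some of the devices involved have appeared before for other purposes. Leading coefficients of the order of the dimension are used to break ties in~\cite{ABGJ} and~\cite[Section~5]{LS}, and a segment crossing the boundary of a lift occurs in the proof of~\cite[Proposition~2.5]{DY}. Our comparison of minors is the argument of~\cite[Proposition~2.3]{DY}, applied to valuations as well as to signs.

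Section~\ref{sec:prelim} fixes the notation and collects the elementary facts that we need. Section~\ref{sec:pure} deals with extremality types. Part~\ref{main:i} of Theorem~\ref{th:main} is proved in Section~\ref{sec:arbitrary}, with an explicit lift, and Part~\ref{main:ii} in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$. Points of $\tproj^{n-1}$ are represented by vectors of $\R^n$, and vectors are compared coordinate-wise. The generators are in \emph{general position} if, for every square submatrix $(u_{kl})$ of the matrix with columns $v^1,\dots,v^p$, exactly one permutation $\sigma$ maximizes $\sum_k u_{k\sigma(k)}$.

\subsection{Hahn series}

Let $\K$ be the field of formal series $\sum_{\alpha\in\R}a_\alpha t^\alpha$ with real coefficients and well-ordered support. If $a_\alpha t^\alpha$ is the non-zero term of least exponent of a series $\bm a\neq 0$, then the \emph{valuation} of $\bm a$ is $\val(\bm a):=-\alpha$ and its \emph{leading coefficient} is $\lc(\bm a):=a_\alpha$. We set $\val(0):=-\infty$. The field $\K$ is ordered, its set of positive elements $\K^+$ consisting of the series with positive leading coefficient.

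In a product, valuations add and leading coefficients multiply. In a finite sum of positive series there is no cancellation: the valuation of the sum is the largest valuation of a summand, and its leading coefficient is the sum of the leading coefficients of the summands having that valuation.

When a bold letter such as $\bx$ denotes a vector of $(\K^+)^n$, the corresponding plain letter $x$ denotes the vector $\val(\bx)\in\R^n$ of the valuations of its entries. The \emph{leading coefficients of $\bx$} are the positive numbers $\lc(\bx_k)$ for $k\in[n]$.

\subsection{Lifts and their facets}\label{sec:lifts}

As in~\cite{AK17}, a \emph{lift} of $\PP$ is a cone
\[
\bP=\cone(\bv^1,\dots,\bv^p)\subset\K^n,\qquad\text{where }\bv^r\in(\K^+)^n\text{ and }\val(\bv^r)=v^r\text{ for all }r\in[p].
\]
To obtain a polytope, one intersects $\bP$ with the hyperplane $\bx_1=1$. A non-zero element $\bw=\sum_r\blambda_r\bv^r$ of $\bP$, with all $\blambda_r\geq0$, has positive entries and valuation $\bigoplus_r\val(\blambda_r)\odot v^r$. Coefficients equal to $-\infty$ can be replaced by sufficiently negative real numbers without changing this point. Hence
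\begin{equation}\label{eq:val}
\bw\in\bP\setminus\{0\}\implies w\in\PP .
\end{equation}

We identify a vector $\bff\in\K^n$ with the linear form $\bff(\bx):=\sum_k\bff_k\bx_k$. We use the Minkowski--Weyl theorem in the following form (see~\cite[Theorem~7.1]{Sch}, whose proof is valid over any ordered field). If $\bv^1,\dots,\bv^p$ span $\K^n$, then $\bP$ is the intersection of its \emph{facet-defining half-spaces}, that is, of the half-spaces $\{\bff\geq0\}$ which contain $\bP$ and whose boundary hyperplane is spanned by $n-1$ of the $\bv^r$. Up to positive factors, the corresponding \emph{facet forms} are therefore those of the forms
\begin{equation}\label{eq:det}
\bx\mapsto\pm\det(\bv^{r_1},\dots,\bv^{r_{n-1}},\bx),\qquad r_1<\dots<r_{n-1},
\end{equation}
which are non-zero and take non-negative values at $\bv^1,\dots,\bv^p$.

\subsection{Dominant indices and images of half-spaces}\label{sec:dominant}

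Fix a non-zero form $\bff$. The set of \emph{dominant indices} of $\bff$ at $x\in\R^n$ is
\[
D(x):=\bigl\{k\in[n]\mid\val(\bff_k)+x_k=\max_{l\in[n]}\,(\val(\bff_l)+x_l)\bigr\}.
\]
It is non-empty and depends only on the class of $x$ in $\tproj^{n-1}$. It is the disjoint union of the sets $D^+(x)$ and $D^-(x)$ of dominant indices $k$ with $\bff_k>0$ and $\bff_k<0$, respectively. Two properties are immediate from the definition.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Let $\bx\in(\K^+)^n$. If the real number $\sum_{k\in D(x)}\lc(\bff_k)\lc(\bx_k)$ is non-zero, then it is the leading coefficient of $\bff(\bx)$, and so it has the same sign as $\bff(\bx)$.
\item\label{D2} If $y\leq x$ and $y_k=x_k$ for some $k\in D(x)$, then $D(y)=\{k\in D(x)\mid y_k=x_k\}$.
\end{enumerate}

Following~\cite{DY,AK17}, the \emph{image} of the half-space $\{\bff\geq0\}$ is the set $\HH(\bff)\subset\tproj^{n-1}$ of the valuations of its points in $(\K^+)^n$. As noted in~\cite[Proposition~2.4]{DY},
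\begin{equation}\label{eq:image}
\HH(\bff)=\{x\mid D^+(x)\neq\emptyset\}.
\end{equation}
Indeed, if $D^+(x)$ is empty, then~\ref{D1} gives $\bff(\bx)<0$ for all $\bx\in(\K^+)^n$ of valuation $x$. If $i\in D^+(x)$, it gives $\bff(\bx)>0$ once $\lc(\bx_i)$ is large enough compared with the other leading coefficients. In particular, if the entries of $\bff$ are all non-zero and not all of the same sign, then $\HH(\bff)$ is the tropical half-space~\eqref{eq:halfspace} with $c_k=\val(\bff_k)$ and $I=\{i\mid\bff_i>0\}$.

\section{Generators of pure polytopes}\label{sec:pure}

For $x\in\tproj^{n-1}$ and $i\in[n]$, the \emph{sector} $\Sec(x,i)$ is the set of points $y$ such that $y_i-x_i\geq y_k-x_k$ for all $k\in[n]$. Equivalently, the representative of $y$ with $y_i=x_i$ satisfies $y\leq x$. We say that a generator $v$ has \emph{type $i$} if $\Sec(v,i)$ contains no generator different from $v$. A generator may have no type at all.

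This notion comes from the description of extreme points in~\cite{BSS,GK}, and the next lemma is contained in~\cite[Section~3.1]{AK17}. We include a direct proof. Purity enters our argument only through the second assertion.

\begin{lemma}\label{lem:types}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{types:a} For all $x\in\PP$ and $i\in[n]$, the sector $\Sec(x,i)$ contains a generator of type $i$.
\item\label{types:b} If $\PP$ is pure, then each generator has at most one type.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{types:a} Write $x=\bigoplus_r\lambda_r\odot v^r$ and choose $r$ with $x_i=\lambda_r+v^r_i$. Then $v^r\in\Sec(x,i)$. Now represent every point by the vector whose $i$-th coordinate is $0$, so that $y\in\Sec(z,i)$ means $y\leq z$. The set of generators below $x$ is finite and non-empty, and any minimal element of it has type $i$.

\ref{types:b} Let $v$ be a generator. For each generator $u$ and each $i$, the condition $u\notin\Sec(x,i)$ is open in $x$. So $v$ has an open neighborhood $\NN$ such that, for all $x\in\NN$ and $i\in[n]$, every generator in $\Sec(x,i)$ also lies in $\Sec(v,i)$. Since $\PP$ is pure, $\NN\cap\PP$ has non-empty interior. It therefore contains a point $x$ such that the coordinates of $v-x$ are pairwise distinct.

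Suppose that $v$ has type $i$. By~\ref{types:a}, some generator lies in $\Sec(x,i)$. It also lies in $\Sec(v,i)$, so it equals $v$. Thus $v\in\Sec(x,i)$, which means that $i$ is the index of the largest coordinate of $v-x$. This determines $i$.
\end{proof}

\section{Proof of the theorem for arbitrary generators}\label{sec:arbitrary}

From now on $\PP$ is pure. For $r\in[p]$ and $k\in[n]$, put
\[
\omega^r_k:=\begin{cases}2n&\text{if $v^r$ has type $k$,}\\ 1&\text{otherwise.}\end{cases}
\]
We call a lift \emph{weighted} if $\lc(\bv^r_k)=\omega^r_k$ for all $r$ and $k$. By Lemma~\ref{lem:types}\ref{types:b}, at most one leading coefficient of each $\bv^r$ then differs from $1$.

In the next two lemmas, $\bP$ is a weighted lift and $\bff$ is a non-zero form which is non-negative on $\bP$. Together they say that, at a point of $\bP$ where $\bff$ vanishes, some negative dominant index carries a large leading coefficient, while every positive dominant index carries a small one.

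\begin{lemma}\label{lem:negative}
Let $\bx\in(\K^+)^n$ be such that $x\in\PP$. If $\bff(\bx)\leq0$, then
\[
\lc(\bx_j)>2\min_{k\in[n]}\lc(\bx_k)\qquad\text{for some }j\in D^-(x).
\]
In particular, $\bff(\bx)>0$ if all the leading coefficients of $\bx$ belong to $\{1,2\}$.
\end{lemma}

\begin{proof}
Set $C:=\sum_{i\in D^+(x)}\lc(\bff_i)$, and let $j\in D^-(x)$. By Lemma~\ref{lem:types}\ref{types:a}, there is a generator $v^r$ of type $j$ in $\Sec(x,j)$. Applying~\ref{D2} to the representative of $v^r$ whose $j$-th coordinate is $x_j$, we get $j\in D(v^r)\subset D(x)$. As $\bff(\bv^r)\geq0$, Property~\ref{D1} yields
\[
0\leq 2n\lc(\bff_j)+\sum_{k\in D(v^r)\setminus\{j\}}\lc(\bff_k)\leq 2n\lc(\bff_j)+C .
\]
Thus $0<-\lc(\bff_j)\leq C/(2n)$ for every $j\in D^-(x)$. Since $D(x)$ is non-empty, it follows that $C>0$, and so $D^-(x)$ has at most $n-1$ elements.

Let $m:=\min_k\lc(\bx_k)$. If $\lc(\bx_j)\leq2m$ for all $j\in D^-(x)$, then
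\[
\sum_{k\in D(x)}\lc(\bff_k)\lc(\bx_k)\geq mC-(n-1)\,\frac{C}{2n}\,2m=\frac{mC}{n}>0,
\]
and therefore $\bff(\bx)>0$ by~\ref{D1}.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\bw\in\bP\setminus\{0\}$. If $\bff(\bw)=0$, then
\[
\lc(\bw_i)\leq\frac12\max_{k\in[n]}\lc(\bw_k)\qquad\text{for every }i\in D^+(w).
\]
\end{lemma}

\begin{proof}
Write $\bw=\sum_{r\in R}\bu^r$, where $R\subset[p]$ and each $\bu^r$ is a positive multiple of $\bv^r$. Then $u^r\in\PP$ and $u^r\leq w$. The values $\bff(\bu^r)$ are non-negative and sum to zero, so they all vanish. Put $b^r_k:=\lc(\bu^r_k)$ if $u^r_k=w_k$, and $b^r_k:=0$ otherwise, so that $\lc(\bw_k)=\sum_{r\in R}b^r_k$. Given $i\in D^+(w)$, we claim that
\begin{equation}\label{eq:claim}
2n\,b^r_i\leq\sum_{k\in[n]}b^r_k\qquad\text{for all }r\in R.
\end{equation}

This is clear if $b^r_i=0$, so assume that $u^r_i=w_i$. Lemma~\ref{lem:negative}, applied to $\bu^r$, provides $j\in D^-(u^r)$ such that $\lc(\bu^r_j)$ is not the smallest leading coefficient of $\bu^r$. The leading coefficients of $\bu^r$ are proportional to those of $\bv^r$, so $j$ is the type of $v^r$. We have $i\neq j$ because $\bff_j<0<\bff_i$, and hence $\lc(\bu^r_j)=2n\lc(\bu^r_i)$. Moreover, $u^r_j=w_j$ by~\ref{D2}. Thus $b^r_j=2n\,b^r_i$, which proves~\eqref{eq:claim}.

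Summing~\eqref{eq:claim} over $r\in R$ gives $2n\lc(\bw_i)\leq\sum_k\lc(\bw_k)\leq n\max_k\lc(\bw_k)$.
\end{proof}

We now apply both lemmas at the point where a ray enters the lift.

\begin{proposition}\label{prop:weighted}
Every weighted lift $\bP$ of $\PP$ spans $\K^n$, and the images of its facet-defining half-spaces have intersection $\PP$.
\end{proposition}

\begin{proof}
Choose any $y\in\PP$ and put $\by:=(t^{-y_1},\dots,t^{-y_n})$. By Lemma~\ref{lem:negative}, every non-zero form which is non-negative on $\bP$ is positive at $\by$. No non-zero form can vanish on $\bP$, since this form and its opposite would both be positive at $\by$. So $\bP$ spans $\K^n$. Let $\FF$ be the finite set of its facet forms~\eqref{eq:det}. For $\bg\in\FF$ we have $\bg(\by)>0$, and so $y\in\HH(\bg)$. As $y$ was arbitrary, every $\HH(\bg)$ contains $\PP$.

Conversely, let $x\notin\PP$ and put $\bx:=(t^{-x_1},\dots,t^{-x_n})$. By~\eqref{eq:val} we have $\bx\notin\bP$, so some facet form is negative at $\bx$. Hence
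\[
\blambda:=\max_{\bg\in\FF}\frac{-\bg(\bx)}{\bg(\by)}
\]
is positive. Let $\bff\in\FF$ attain this maximum. We shall show that $x\notin\HH(\bff)$.

The point $\bw:=\bx+\blambda\by$ satisfies $\bg(\bw)\geq0$ for all $\bg\in\FF$, and $\bff(\bw)=0$. Thus $\bw\in\bP$, and $w\in\PP$ by~\eqref{eq:val}. We also have $x\leq w$ and, setting $\ell:=\lc(\blambda)>0$,
\begin{equation}\label{eq:lcw}
\lc(\bw_k)=\begin{cases}\ell&\text{if }x_k<w_k,\\ 1\text{ or }1+\ell&\text{if }x_k=w_k.\end{cases}
\end{equation}
The vector $\bw':=\bx+\ell^{-1}\blambda\by$ has the same valuation $w\in\PP$, and its leading coefficients belong to $\{1,2\}$. By Lemma~\ref{lem:negative},
\[
0<\bff(\bw')=\bff(\bw')-\bff(\bw)=(\ell^{-1}-1)\,\blambda\,\bff(\by),
\]
so that $\ell<1$. In particular, all the leading coefficients of $\bw$ lie between $\ell$ and $1+\ell$.

Lemma~\ref{lem:negative}, applied now to $\bw$, gives $j\in D(w)$ with $\lc(\bw_j)>2\ell$. Then $x_j=w_j$ by~\eqref{eq:lcw}, and~\ref{D2} shows that
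\[
D(x)=\{k\in D(w)\mid x_k=w_k\}.
\]
On the other hand, by Lemma~\ref{lem:positive}, every $i\in D^+(w)$ satisfies $\lc(\bw_i)\leq(1+\ell)/2<1$, and so $x_i<w_i$ by~\eqref{eq:lcw}. Therefore $D^+(x)=\emptyset$, and $x\notin\HH(\bff)$ by~\eqref{eq:image}.
\end{proof}

Since the coefficients in~\eqref{eq:halfspace} are required to be finite, it remains to choose a weighted lift whose facet forms have no zero entry.

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{main:i}]
Represent the generators by non-negative vectors, and set
\begin{equation}\label{eq:lift}
\bv^r_k:=\omega^r_k\,t^{-v^r_k}+t^{kr}\qquad(r\in[p],\ k\in[n]).
\end{equation}
As $-v^r_k\leq0<kr$, this defines a weighted lift. Consider the minor of the matrix $(\bv^r_k)$ with rows $k_1<\dots<k_s$ and columns $r_1<\dots<r_s$. In its expansion, the term of a permutation $\sigma$ is a finite series whose largest exponent is $\sum_a k_a r_{\sigma(a)}$. By the rearrangement inequality, only the identity maximizes this number. The highest power of $t$ therefore does not cancel, and the minor is non-zero.

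By~\eqref{eq:det}, all the entries of a facet form $\bff$ are then non-zero. They are not all of the same sign, because $\bff$ vanishes at one of the positive vectors $\bv^r$. So each $\HH(\bff)$ is a tropical half-space, and the intersection of these half-spaces is $\PP$ by Proposition~\ref{prop:weighted}.
\end{proof}

\section{Proof of the theorem for generators in general position}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{main:ii}]
Take any lift, and expand a minor of the matrix with columns $\bv^1,\dots,\bv^p$. The term of a permutation $\sigma$ has the sign of $\sigma$. Its valuation is $\sum_k u_{k\sigma(k)}$, where $(u_{kl})$ is the corresponding submatrix of the matrix with columns $v^1,\dots,v^p$. By general position, exactly one term has the largest valuation. Hence the minor is non-zero, and its sign and valuation do not depend on the lift. Proposition~\ref{prop:weighted} implies $p\geq n$, so in particular every lift spans $\K^n$.

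The value of a form~\eqref{eq:det} at $\bv^r$ is zero if $r\in\{r_1,\dots,r_{n-1}\}$. Otherwise it is a minor of order $n$, up to a sign which does not depend on the lift. Likewise, the entries of this form are signed minors of order $n-1$. Consequently, the same choices of indices and sign in~\eqref{eq:det} give the facet forms of all lifts, and the signs and valuations of the entries of these forms do not depend on the lift. By~\eqref{eq:image}, neither do the images $\HH(\bff)$. Since one lift has the property stated in~\ref{main:i}, all of them do.
\end{proof}

We end with an example showing the role of the weights. It is a variant of the one used in~\cite{AK17} to show that general position cannot be dropped from~\ref{main:ii}.

\begin{example}
The points $v^1=(0,0,0)$, $v^2=(0,1,0)$ and $v^3=(0,0,1)$ have types $1$, $2$ and $3$. In the chart $x_1=0$ they generate the square $\PP=[0,1]^2$. Given a real number $\omega>0$, consider the lift generated by $(\omega,1,1)$, $(1,\omega t^{-1},1)$ and $(1,1,\omega t^{-1})$, which is weighted for $\omega=6$. Up to positive factors, its facet forms are
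\[
(\omega t^{-1}+1,\,-1,\,-1),\qquad(1-\omega t^{-1},\,1-\omega,\,\omega^2t^{-1}-1),\qquad(1-\omega t^{-1},\,\omega^2t^{-1}-1,\,1-\omega).
\]
If $\omega>1$, the images are given by
\[
1\geq\max\{x_2,x_3\},\qquad 1+x_3\geq\max\{1,x_2\},\qquad 1+x_2\geq\max\{1,x_3\},
\]
and they cut out the square. If $\omega<1$, the entry $1-\omega$ changes sign, and the last two inequalities become $\max\{x_2,1+x_3\}\geq1$ and $\max\{x_3,1+x_2\}\geq1$. The point $(0,1,-1)$ then lies in all three images, although it is not in $\PP$.
\end{example}

\begin{thebibliography}{ABGJ15}

\bibitem[ABGJ15]{ABGJ}
X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig.
\newblock Tropicalizing the simplex algorithm.
\newblock {\em SIAM J. Discrete Math.}, 29(2):751--795, 2015.
\newblock arXiv:1308.0454.

\bibitem[AGG14]{AGG}
M.~Akian, S.~Gaubert, and A.~Guterman.
\newblock Tropical Cramer determinants revisited.
\newblock In {\em Tropical and Idempotent Mathematics and Applications}, volume 616 of {\em Contemp. Math.}, pages 1--45. Amer. Math. Soc., 2014.
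\newblock arXiv:1309.6298.

\bibitem[AK13]{AK13}
X.~Allamigeon and R.~D. Katz.
\newblock Minimal external representations of tropical polyhedra.
\newblock {\em J. Combin. Theory Ser. A}, 120(4):907--940, 2013.
\newblock arXiv:1205.6314.

\bibitem[AK17]{AK17}
X.~Allamigeon and R.~D. Katz.
\newblock Tropicalization of facets of polytopes.
\newblock {\em Linear Algebra Appl.}, 523:79--101, 2017.
\newblock arXiv:1408.6176.

\bibitem[BSS07]{BSS}
P.~Butkovi\v{c}, H.~Schneider, and S.~Sergeev.
\newblock Generators, extremals and bases of max cones.
\newblock {\em Linear Algebra Appl.}, 421(2--3):394--406, 2007.

\bibitem[DS04]{DS}
M.~Develin and B.~Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem[DY07]{DY}
M.~Develin and J.~Yu.
\newblock Tropical polytopes and cellular resolutions.
\newblock {\em Experiment. Math.}, 16(3):277--292, 2007.
\newblock arXiv:math/0605494.

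\bibitem[GK07]{GK}
S.~Gaubert and R.~D. Katz.
\newblock The Minkowski theorem for max-plus convex sets.
\newblock {\em Linear Algebra Appl.}, 421(2--3):356--369, 2007.

\bibitem[JL15]{JL}
M.~Joswig and G.~Loho.
\newblock Weighted digraphs and tropical cones.
\newblock arXiv:1503.04707, 2015.

\bibitem[LS22]{LS}
G.~Loho and M.~Skomra.
\newblock Signed tropical halfspaces and convexity.
\newblock arXiv:2206.13919, 2022.

\bibitem[Sch86]{Sch}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
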